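\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\ol}{\overline}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MDM}{\mathbf{MDM}}
\newcommand{\MSm}{\mathbf{MSm}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\MNST}{\mathbf{MNST}}
\newcommand{\ulMSm}{\mathbf{\underline{M}Sm}}
\newcommand{\ulMCor}{\mathbf{\underline{M}Cor}}
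\newcommand{\ulSigma}{\underline{\Sigma}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\varinjlim}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\gm}{{\mathrm{gm}}}
\newcommand{\fin}{{\mathrm{fin}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\id}{\mathrm{Id}}
\renewcommand{\o}{{\mathrm{o}}}
\newcommand{\bcube}{{\ol{\square}}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\loc}[1]{\langle #1\rangle}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}
\numberwithin{equation}{section}
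\begin{document}
\title[Hom groups of motives with modulus]{Hom groups of motives with modulus:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kahn, Miyazaki, Saito and Yamazaki which expresses morphisms between motives with modulus as Nisnevich hypercohomology of the derived Suslin complex. Their comparison with Bloch's higher Chow groups follows. The main point is that, up to Zariski localisation, every elementary Nisnevich square is pulled back from one over a projective space.
\end{abstract}

\subjclass[2020]{19E15 (14F42, 14C25)}
\maketitle
\tableofcontents

\section*{Introduction}

In this paper, we reprove the computation of Hom groups in the category of motives with modulus over a field $k$, due to Kahn, Miyazaki, Saito and Yamazaki \cite{kmsy3}. We work from the definitions, and do not rely on the cohomology theory of modulus sheaves on which the original proof is built.

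The model for this computation is the following theorem on Voevodsky's category $\DM_\gm^\eff$ \cite{voetri}. We write $M^V(X)$ for the motive of a smooth variety $X$.

\begin{Th}[{\cite[6.7.3]{be-vo}, \cite[Cor. 2]{allagree}}]\label{T1}
Let $k$ be perfect, let $Y$ be smooth, and let $X$ be smooth and proper of dimension $d$. For all $j\in\Z$,
\[\Hom_{\DM_\gm^\eff}(M^V(Y)[j],M^V(X))\simeq CH^d(Y\times X,j).\]
\end{Th}

In the category $\MDM_\gm^\eff$ of \cite{kmsy3}, smooth varieties give way to proper modulus pairs $\sX=(\ol{\sX},\sX^\infty)$, the affine line to $\bcube=(\P^1,\infty)$, and elementary Nisnevich squares to the $\MV$-squares of Miyazaki \cite{mzki}. Each $\sX$ has a motive $M(\sX)$, and the main theorem reads:

\begin{Th}[{\cite[Th. 2]{kmsy3}; see Theorem \ref{t.main}}]\label{T2}
Let $k$ be any field. For proper modulus pairs $\sX,\sY$ and $i\in\Z$,
\[\Hom_{\MDM_\gm^\eff}(M(\sX),M(\sY)[i])\simeq
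\colim_{\sX'\in\ulSigma^\fin\downarrow\sX}\bH^i_\Nis(\ol{\sX}',RC_*^\bcube(\sY)_{\sX'}).\]
\end{Th}

The limit runs over the proper modifications of $\ol{\sX}$ which leave the interior $\sX^\o=\ol{\sX}-|\sX^\infty|$ unchanged. The derived Suslin complex $RC_*^\bcube(\sY)$ is the cubical Suslin complex whose terms are derived internal Homs. As usual for Suslin complexes, it is totalised by direct sums; Remark \ref{r.tot} explains why the definition in \cite{kmsy3} has to be read in this way.

Passing to interiors defines a functor $\omega_\eff:\MDM^\eff\to\DM^\eff$ between the large categories of motives. Let $\omega^\eff$ be its right adjoint. The other two principal results of \cite{kmsy3} follow with little extra work.

\begin{Th}[{\cite[Th. 6.3.1, Cor. 6.3.4]{kmsy3}; see \S\ref{s.empty}}]\label{T3}
a) If $X$ is smooth and proper, then $M(X,\emptyset)\iso\omega^\eff M^V(X)$.\\
b) The functor $\omega^\eff$ is symmetric monoidal on the localising subcategory generated by these $M^V(X)$. If $k$ is perfect of exponential characteristic $p$, it carries $\DM_\gm^\eff[1/p]$ into $\MDM_\gm^\eff[1/p]$, and is symmetric monoidal there.
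\end{Th}

\begin{Th}[{\cite[Th. 4]{kmsy3}; see \S\ref{s.empty}}]\label{T4}
Let $k$, $X$ and $j$ be as in Theorem \ref{T1}. For every proper modulus pair $\sY$,
\[\Hom_{\MDM_\gm^\eff}(M(\sY)[j],M(X,\emptyset))\simeq CH^d(\sY^\o\times X,j).\]
\end{Th}

The difficulty in Theorem \ref{T2} is that its left side is defined by squares of proper pairs, while its right side involves all schemes \'etale over $\ol{\sX}'$. So one must compactify Nisnevich squares. We observe that it is enough to treat Zariski squares and the \'etale neighbourhoods given by the root near $1$ of an equation
\[z^r(z-1)+a_rz^r+\dots+a_0=0.\]
Such a neighbourhood is pulled back from a neighbourhood of the origin in the space of coefficients. It therefore extends to any compactification on which the $a_i$ define a morphism to projective space. The Nullstellensatz then produces the required $\MV$-squares. After this, the classical Nisnevich descent theorem applies directly on each $\ol{\sX}'$, and one explicit homotopy takes care of $\bcube$-invariance.

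\subsection*{Relationship with previous work}
The proof of Theorem \ref{T2} in \cite{kmsy3} has three large components, which are replaced here as follows.
\begin{itemize}
\item The cofinality theorem of Kahn and Miyazaki \cite[Th. 1.5.6]{KaMi}, whose proof fills most of that paper, compactifies all Nisnevich squares over a normal base. We keep its plan of extending a square over a proper base first, but only need the two special kinds of squares above (\S\ref{s.ext}).
\item The Brown--Gersten property is carried through four sheaf theories by comparing derived functors \cite[\S 4]{kmsy3}, and is then combined with the computation of cohomology in \cite{kmsy1,kmsy2}. We obtain both statements at once, inside one category of presheaves (\S\S\ref{s.negl}, \ref{s.proof}).
\item The $\bcube$-localisation is identified by comparing two monads attached to an interval \cite[App. B]{kmsy3}. Proposition \ref{p.cube} does this directly.
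\end{itemize}

Several ingredients are borrowed. The polynomials above are those of Gabber's criterion for henselian pairs \cite{gabber}, and the way we find them is standard in that theory (see the section on henselian pairs in \cite{stacks}). Zariski squares are extended as in \cite[\S 2.2]{KaMi}. Proposition \ref{p.mv} is a form of Miyazaki's exactness theorem \cite[\S 5]{mzki}. Its proof combines his use of the off-diagonal with Voevodsky's lifting argument \cite[Prop. 3.1.3]{voetri} and with flattening, as in \cite{kmsy1}. Theorem \ref{t.bg} (1) and Lemma \ref{l.omega} are results of \cite{kmsy2}; we reprove them so that nothing here depends on \cite{KaMi}. Homotopies given by multiplication of coordinates go back to Voevodsky, and are also used in \cite{kmsy3}.

Testing the modulus condition by valuations is common practice; see for instance \cite{matsumoto}. For non-proper pairs, Kelly and Miyazaki \cite{KeMi} prove hypercompleteness by passing to the limit over blow-ups, using a theorem of Clausen and Mathew. The elementary Lemma \ref{l.negl} plays a similar part here.

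\subsection*{Organisation of this paper}
Sections \ref{s.review} and \ref{s.mot} recall the definitions. Section \ref{s.bg} proves the Brown--Gersten property. Theorem \ref{T2} is deduced in Section \ref{s.sc}, and Theorems \ref{T3} and \ref{T4} in Section \ref{s.comp}. The appendix states the classical theorems that we use.

\subsection*{Notation and terminology}
Let $\Sch$ be the category of separated $k$-schemes of finite type, and $\Sm$ that of the smooth ones. Small Nisnevich sites are formed inside $\Sch$.

An \emph{\'etale neighbourhood} of a reduced closed subscheme $Z\subset X$ is an \'etale morphism $V\to X$ which is an isomorphism over $Z$. It defines a \emph{Nisnevich square} $Q(V/X)$ over $X$, with vertices $W=V-Z$, $U=X-Z$, $V$ and $X$. This is a \emph{Zariski square} if $V$ is open in $X$.

A \emph{compactification} of a reduced $X\in\Sch$ is a reduced proper $k$-scheme containing $X$ as a dense open subset, whose complement is the support of an effective Cartier divisor. Any such divisor is called a \emph{boundary divisor}. Compactifications exist by Nagata's theorem. By taking closures of graphs and blowing up, we can arrange that a given morphism from $X$ to a proper scheme and a given effective Cartier divisor on $X$ both extend.

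\section{Review of modulus pairs}\label{s.review}

\subsection{Modulus pairs and presheaves}
The reference for this subsection is \cite[\S\S 1, 2]{kmsy1}. A \emph{modulus pair} $M=(\ol M,M^\infty)$ is a scheme $\ol M\in\Sch$ with an effective Cartier divisor whose complement $M^\o$ is smooth. Then $\ol M$ is reduced and $M^\o$ is dense. We call $M$ \emph{proper} if $\ol M$ is.

The group $\ulMCor(N,M)$ is free on the elementary finite correspondences $\alpha\subset N^\o\times M^\o$ whose closure $\ol\alpha\subset\ol N\times\ol M$ is proper over $\ol N$, and such that $N^\infty\ge M^\infty$ on the normalisation of $\ol\alpha$. (We omit pull-backs of divisors from the notation.) Graphs of morphisms $N^\o\to M^\o$ define a subcategory $\ulMSm\subset\ulMCor$. The proper pairs form full subcategories $\MSm$ and $\MCor$. The tensor product is $M\otimes N=(\ol M\times\ol N,M^\infty+N^\infty)$.

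A \emph{modification} of $M$ is a modulus pair $M'=(\ol M',\pi^*M^\infty)$, where $\pi:\ol M'\to\ol M$ is proper and is an isomorphism over $M^\o$. The morphism $M'\to M$ is invertible in $\ulMSm$. Modifications form the cofiltered category $\ulSigma^\fin\downarrow M$.

Let $\MPST$ be the category of additive presheaves on $\MCor$, and $\Z_\tr(M)$ the presheaf represented by $M$. We extend each $F\in\MPST$ to $\ulMCor$ by left Kan extension, and keep the name $F$ (this is $\tau_!F$ in loc.\ cit.). Explicitly \cite[\S\S 1.8, 2.4]{kmsy1}, let $X_1$ be a compactification of $X$ with boundary divisor $B$, and let $D_1$ be an effective Cartier divisor extending $D$. Then
\begin{equation}\label{eq.tau}
F(X,D)=\colim_n F(X_1,D_1+nB).
\end{equation}
This extension is exact, commutes with direct sums, and takes $\Z_\tr(M)$ to $\ulMCor(-,M)$. For any modulus pair $M$, let $F_M$ be the presheaf $U\mapsto F(U,M^\infty|_U)$ on the small Nisnevich site of $\ol M$.

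\subsection{Heights}
A \emph{valued point} of a $k$-scheme is a point with values in an algebraically closed extension $L$ of $k$, equipped with a valuation $v:L^\times\to\mathbb{R}$ trivial on $k$. Let $D$ be an effective Cartier divisor on a proper scheme $X$. A valued point $x$ of $X-|D|$ extends to a point of $X$ over the valuation ring. Its \emph{height} $h_D(x)$ is the valuation of a local equation of $D$ at the centre. For a proper pair $M$, put $h_M=h_{M^\infty}$. Thus
\[h_{M\otimes N}(x,y)=h_M(x)+h_N(y),\qquad h_\bcube(t)=\max(0,-v(t)).\]

\begin{lemma}\label{l.height}
Let $M,N$ be proper. An elementary finite correspondence $\alpha\subset N^\o\times M^\o$ lies in $\MCor(N,M)$ if and only if $h_M(x)\le h_N(y)$ for all valued points $(y,x)$ of $\alpha$.
\end{lemma}

\begin{proof}
A valued point of $\alpha$ lifts to the normalisation of $\ol\alpha$, which is proper; this gives necessity. For sufficiency, use the valuations of the prime divisors of this normalisation, extended to an algebraic closure of $k(\alpha)$.
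\end{proof}

Let $D,E$ be effective Cartier divisors. On the blow-up of $D\cap E$, one of them locally contains the other. The larger one is a Cartier divisor $\max(D,E)$, with height $\max(h_D,h_E)$. This is how fibre products are built \cite[\S 2.2]{mzki}: if $M_1^\o\times_{N^\o}M_2^\o$ is smooth, then $M_1\times_NM_2$ exists in $\MSm$, with this interior and with height $\max(h_{M_1},h_{M_2})$.

\subsection{$\MV$-squares}
Consider a commutative square $T$ in $\MSm$:
\[\begin{CD}
T(00)@>>>T(01)\\
@VqVV @VVpV\\
T(10)@>>>T(11).
\end{CD}\]
Write $h_{ij}$ for the height of $T(ij)$.

\begin{defn}\label{d.mv}
We call $T$ an \emph{$\MV$-square} if the following hold.
\begin{enumerate}
\item[(a)] There are a proper pair $(X,D)$ and a Nisnevich square over $X$, with the following property. Let $S$ be the square of pairs obtained by pulling back $D$ to its vertices. Then there is a morphism of squares $S\to T$ in $\ulMSm$ which is invertible on interiors and at the vertex $11$.
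\item[(b)] $h_{00}(x)=\max(h_{10}(qx),h_{01}(x))$ for all valued points $x$ of $T(00)^\o$.
\item[(c)] $h_{10}(px)\le\max(h_{01}(x),h_{01}(x'))$ for all valued points $(x,x')$ of $T(01)^\o\times_{T(11)^\o}T(01)^\o$ with $x\ne x'$.
\end{enumerate}
\end{defn}

By (a), $T^\o$ is a Nisnevich square, so that $px$ does lie in $T(10)^\o$ in (c).

This is \cite[Def. 4.2.1]{mzki}, written in terms of heights. Indeed, (b) says that $T$ is cartesian. The remaining condition of loc.\ cit.\ is that $\OD(q)\to\OD(p)$ be invertible, where $\OD(p)$ is the complement of the diagonal summand in $T(01)\times_{T(11)}T(01)$, and likewise for $q$. These two pairs have the same interior. Their heights are $\max(h_{00}(x),h_{00}(x'))$ and $\max(h_{01}(x),h_{01}(x'))$, which agree exactly when (c) holds.

If $T$ is an $\MV$-square, so is $T\otimes N$ for any proper $N$: use $S\otimes N$ in (a), and add $h_N$ to both sides of (b) and (c).

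The category $\MNST$ of \emph{sheaves} consists of those $F\in\MPST$ which take $\MV$-squares to cartesian squares \cite[Th. 1 (1)]{mzki}.

\section{Motives with modulus}\label{s.mot}

\subsection{Definitions}
For an $\MV$-square $T$, let $\Z_\tr(T)$ be the complex
\[\Z_\tr(T(00))\to\Z_\tr(T(10))\oplus\Z_\tr(T(01))\to\Z_\tr(T(11)).\]
Let $\MV$ be the collection of these complexes, and $\CI$ that of the complexes $\Z_\tr(N\otimes\bcube)\to\Z_\tr(N)$ for $N\in\MCor$. Then $\MDM_\gm^\eff$ is the pseudo-abelian envelope of the quotient of $K^b(\MCor)$ by the thick subcategory that they generate, and
\[\MDM^\eff=D(\MPST)/\loc{\CI,\MV}.\]
Here $\loc{-}$ denotes the generated localising subcategory \cite[Def. 3.1.1, 3.2.4]{kmsy3}. The motive $M(\sX)$ is the class of $\Z_\tr(\sX)$. By Theorem \ref{a.neeman}, $\MDM_\gm^\eff\to\MDM^\eff$ is fully faithful.

\subsection{Local complexes}
A complex $K$ in $\MPST$ is \emph{$\MV$-local} if it takes $\MV$-squares to homotopy cartesian squares. It is \emph{$\bcube$-local} if $K\to K(-\otimes\bcube)$ is a quasi-isomorphism, and \emph{local} if both conditions hold. Since representable presheaves are projective, these conditions describe the right orthogonals of $\loc{\MV}$, $\loc{\CI}$ and $\loc{\CI,\MV}$. In particular, for a local complex $E$,
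\begin{equation}\label{eq.hom}
\Hom_{\MDM^\eff}(M(\sX),E[i])=H^i(E(\sX)).
\end{equation}

\section{Brown--Gersten property}\label{s.bg}

\subsection{Main result}
For a proper pair $M$ and a complex $K$ in $\MPST$, put
\[\Gamma^i(M,K)=\colim_{M'\in\ulSigma^\fin\downarrow M}\bH^i_\Nis(\ol M',K_{M'}).\]
Here the hypercohomology of a complex of presheaves is that of its sheafification. This is a cohomological functor of $K\in D(\MPST)$.

\begin{thm}\label{t.bg}\
\begin{enumerate}
\item $\MNST$ is a Grothendieck category, and its inclusion in $\MPST$ has an exact left adjoint $a$.
\item The functor $a$ induces an equivalence $D(\MPST)/\loc{\MV}\iso D(\MNST)$, and $\Gamma^i(M,-)$ factors through this category.
\item If $K$ is $\MV$-local, then for every modification $M'$ of $M$,
\[H^i(K(M))\iso\bH^i_\Nis(\ol M',K_{M'})\iso\Gamma^i(M,K).\]
\end{enumerate}
\end{thm}

We prove this in \S\ref{s.proof}, after two preparations.

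\subsection{Compactifying Nisnevich squares}\label{s.ext}
Call a Nisnevich square over $X$ \emph{extendable} if it is the pull-back, along some morphism $X\to P$, of a Nisnevich square over a proper scheme $P$.

\begin{lemma}\label{l.ext}
Let $X\in\Sch$ be reduced, and let $V$ be an \'etale neighbourhood of $Z\subset X$.
\begin{enumerate}
\item If $V$ is open in $X$, then $Q(V/X)$ is extendable.
\item If $X$ is affine, there is an \'etale neighbourhood $\tilde V$ of $Z$ such that $Q(\tilde V/X)$ is extendable, and an open neighbourhood $V'$ of $Z$ in $V$ with an open immersion $V'\to\tilde V$ over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the closures of the disjoint sets $Z$ and $X-V$ in a compactification of $X$, and blow up their scheme-theoretic intersection. This leaves $X$ unchanged and makes the closures disjoint. Their complements give the required square.

(2) Write $X=\Spec A$ and $Z=\Spec A/I$. By Zariski's main theorem, $V$ is open in $\Spec R$ for a finite $A$-algebra $R$. The copy of $Z$ in $V$ is open and closed in $\Spec R/IR$, so $R/IR=A/I\times R'$. Lift $(1,0)$ to $t\in R$. Choose generators $t,b_1,\dots,b_r$ of the $A$-module $R$ such that the $b_i$ map into $0\times R'$. Since $t^2-t$ and the $tb_i$ lie in $IR$, multiplication by $t$ is given on these generators by a matrix congruent to $\operatorname{diag}(1,0,\dots,0)$ modulo $I$. By Cayley--Hamilton, $t$ is a root of a polynomial
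\[f(z)=z^r(z-1)+a_rz^r+\dots+a_0,\qquad a_i\in I.\]
Put $R_0=A[z]/(f)$ and $\tilde V=\Spec R_0[1/(zf'(z))]$.

Complete the $a_i$ to generators $a_0,\dots,a_m$ of $I$. With the $a_i$ regarded as indeterminates, the formula for $\tilde V$ defines a scheme \'etale over $\A^{m+1}$, whose fibre over the origin is the single point $z=1$. This is an \'etale neighbourhood of the origin in $\P^{m+1}$. Its Nisnevich square pulls back to $Q(\tilde V/X)$ along $(a_0,\dots,a_m):X\to\A^{m+1}\subset\P^{m+1}$.

The finite homomorphism $R_0\to R$, $z\mapsto t$, reduces to the identity of $A/I$ modulo $(I,z-1)$. By Nakayama's lemma, it becomes surjective after inverting some $g\in1+(I,z-1)$. Let $V'\subset V$ be the locus where $g(t)\,t\,f'(t)$ is invertible. It contains $Z$. The map $V'\to\tilde V$ is an immersion between \'etale $X$-schemes, hence an open immersion.
\end{proof}

\begin{lemma}\label{l.comp}
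Let $M=(X,D)$ be a modulus pair and $Q$ an extendable square over $X$. There is a tower $(T_n)_{n\ge1}$ of $\MV$-squares such that $F_M(Q)=\colim_nF(T_n)$, naturally in $F\in\MPST$.
\end{lemma}

\begin{proof}
Choose a compactification $X_1$ of $X$, with boundary divisor $B$, to which $X\to P$ extends and on which $D$ extends to an effective Cartier divisor $D_1$. Then $Q$ is the restriction of a Nisnevich square $(W_1,U_1,V_1,X_1)$. Write $p:V_1\to X_1$. Choose compactifications $\ol U$, $\ol V$ of $U_1$, $V_1$ over $X_1$, with boundary divisors $E$, $C$.

Let $O$ be the complement of the diagonal in $V_1\times_{X_1}V_1$. It is closed in $V_1\times V_1$ and lies over $U_1$. Hence $(x,x')\mapsto(px,x,x')$ embeds it as a closed subscheme of $\ol U\times V_1\times V_1$, disjoint from $E$. On its closure in $\ol U\times\ol V\times\ol V$, the support of $E$ therefore lies in that of the sum of the two pull-backs of $C$. By the Nullstellensatz, there is an integer $c\ge1$ such that $h_E(px)\le c\,(h_C(x)+h_C(x'))$ on $O$. Replacing $C$ by $2cC$, we get
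\begin{equation}\label{eq.od}
h_E(px)\le\max(h_C(x),h_C(x'))\quad\text{on }O.
\end{equation}

Let $\ol W$ be the closure of $W_1$ in $\ol U\times\ol V$, blown up along $E\cap C$. As $W_1$ is closed in $U_1\times V_1$, this is a compactification of $W_1$ with boundary divisor $G=\max(E,C)$. Let $T_n$ be the square
\[\begin{CD}
(\ol W,D_1+n(B+G))@>>>(\ol V,D_1+n(B+C))\\
@VVV @VVV\\
(\ol U,D_1+n(B+E))@>>>(X_1,D_1+nB).
\end{CD}\]
In Definition \ref{d.mv}, condition (a) holds with the square $(W_1,U_1,V_1,X_1)$, (b) holds by the choice of $G$, and (c) follows from \eqref{eq.od}. Finally, $B+G$, $B+E$, $B+C$ and $B$ are boundary divisors for the four vertices of $Q$, so \eqref{eq.tau} applies at each vertex.
\end{proof}

\begin{prop}\label{p.exc}
Let $M$ be a modulus pair. If $K$ is $\MV$-local, then $K_M$ takes Nisnevich squares to homotopy cartesian squares. If $F\in\MNST$, then $F_M$ is a Nisnevich sheaf.
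\end{prop}

\begin{proof}
Let $X$ be \'etale over $\ol M$. Call a Nisnevich square over $X$ \emph{good} if $K_M$ takes it to a homotopy cartesian square. Extendable squares are good by Lemma \ref{l.comp} and the exactness of filtered colimits. So Zariski squares are good. By Mayer--Vietoris and induction on the size of an affine cover of $X$, it remains to treat $Q(V/X)$ for affine $X$.

Take $V'$ and $\tilde V$ as in Lemma \ref{l.ext} (2). The square $Q(V'/X)$ is the composite of the Zariski square $Q(V'/\tilde V)$ and the extendable square $Q(\tilde V/X)$, so it is good. It is also the composite of the Zariski square $Q(V'/V)$ and $Q(V/X)$. Hence $Q(V/X)$ is good.

The same argument with cartesian squares applies to $F$, and we conclude by Theorem \ref{a.nis} (2).
\end{proof}

\subsection{Negligible presheaves}\label{s.negl}
Call $F\in\MPST$ \emph{negligible} if the following holds. For every proper pair $M$, every $U$ \'etale over $\ol M$ and every $s\in F_M(U)$, there is a modification $M'$ of $M$ such that $s$ vanishes on a Nisnevich cover of $U\times_{\ol M}\ol M'$.

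Negligible presheaves are stable under subobjects, quotients and direct sums. Applying the definition twice shows that they are stable under extensions.

\begin{lemma}\label{l.negl}
If all $H^q(K)$ are negligible, then $\Gamma^i(M,K)=0$ for all $i$ and $M$.
\end{lemma}

\begin{proof}
All the schemes $\ol M'$ have Nisnevich cohomological dimension at most $\dim M^\o$. So there is a convergent spectral sequence $\Gamma^p(M,H^q(K))\Rightarrow\Gamma^{p+q}(M,K)$, and we may assume that $K$ is a single negligible presheaf $F$.

After replacing $M$ by a modification, a given class comes from $H^p_\Nis(\ol M,F_M)$. Cohomology commutes with filtered colimits, so it comes from a subsheaf $G\subset(F_M)_\Nis$ generated by finitely many sections of $F_M$. Choose a modification $\pi:\ol M'\to\ol M$ which works for all these sections. Then $G\to\pi_*(F_{M'})_\Nis$ is zero, so the class dies on $\ol M'$.
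\end{proof}

\begin{prop}\label{p.mv}
For every $\MV$-square $T$, the cohomology presheaves of $\Z_\tr(T)$ are negligible.
\end{prop}

\begin{proof}
The horizontal arrows of $T$ are open immersions on interiors, so they induce inclusions on $\Z_\tr$. This gives exactness on the left.

\emph{Exactness in the middle.} Let $N$ be proper, and let $\beta\in\MCor(N,T(01))$ be such that $p_*\beta\in\MCor(N,T(10))$. We must show that each component $\gamma$ of $\beta$ lies in $\MCor(N,T(00))$. By Definition \ref{d.mv} (b) and Lemma \ref{l.height}, it is enough that its image $\delta\subset N^\o\times T(11)^\o$ lie in $\MCor(N,T(10))$.

This is clear if $\delta$ occurs in $p_*\beta$. If not, $\beta$ has a second component $\gamma'$ with image $\delta$. The locus $x\ne x'$ in $\gamma\times_\delta\gamma'=\{(y,x,x')\}$ is closed, because $p$ is \'etale on interiors. It is thus finite over $\delta$. It contains the generic fibre since $\gamma\neq\gamma'$, so it maps onto $\delta$. Hence $\delta\subset N^\o\times T(10)^\o$, and every valued point of $\delta$ has the form $(y,px)$ for such a triple. By Definition \ref{d.mv} (c),
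\[h_{10}(px)\le\max(h_{01}(x),h_{01}(x'))\le h_N(y),\]
as required.

\emph{The cokernel is negligible.} Take $S$ as in Definition \ref{d.mv} (a), with underlying square $(W,U,V,X)$. Let $M$ be proper, let $\ol N$ be \'etale over $\ol M$, and put $N=(\ol N,M^\infty|_{\ol N})$. It suffices to lift an elementary $\alpha\in\ulMCor(N,S(11))$ to $S(10)\oplus S(01)$, after modifying $M$ and passing to a Nisnevich cover of $\ol N$.

The closure $\ol\alpha\subset\ol N\times X$ restricts to $\alpha$ over $M^\o$, so $\ol\alpha\to\ol M$ is quasi-finite over $M^\o$. By Theorem \ref{a.rg}, we may assume after a modification that it is quasi-finite everywhere. Then $\ol\alpha\to\ol N$ is proper and quasi-finite, hence finite.

For $y\in\ol N$, the scheme $\ol\alpha\times_{\ol N}\Spec\sO^h_{\ol N,y}$ is a finite sum of henselian local schemes. Its map to $X$ therefore lifts to the Nisnevich cover $U\sqcup V$. The lift spreads out to a Nisnevich neighbourhood $\ol N_1$ of $y$, and embeds $\ol\alpha\times_{\ol N}\ol N_1$ as a closed subscheme of $\ol N_1\times(U\sqcup V)$. The components of this subscheme are finite over $\ol N_1$. They satisfy the modulus condition because $\alpha$ does and the moduli of $S$ are pulled back from $X$. Their sum is the desired lift over $\ol N_1$.
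\end{proof}

\subsection{Proof of Theorem \ref{t.bg}}\label{s.proof}
Assertion (3) follows from Proposition \ref{p.exc} and Nisnevich descent on $\ol M'$ (Theorem \ref{a.nis} (3)), since $K(M)=K(M')$.

For (1), apply Theorem \ref{a.gab} to the category $\sN$ of negligible presheaves, and let $a$ be the resulting functor. We must identify the $\sN$-closed presheaves with the sheaves. By Proposition \ref{p.mv}, $a\Z_\tr(T)$ is a short exact sequence, so $\sN$-closed presheaves are sheaves. Conversely, let $F$ be a sheaf. Proposition \ref{p.exc}, applied to $F$ and $aF$, and Lemma \ref{l.negl} give
\[F(M)=\Gamma^0(M,F)\iso\Gamma^0(M,aF)=(aF)(M).\]
Hence $F$ is $\sN$-closed.

For (2), Theorem \ref{a.gab} presents $D(\MNST)$ as the quotient of $D(\MPST)$ by the localising subcategory $D_\sN$ of complexes with negligible cohomology. The functors $\Gamma^i(M,-)$ vanish on $D_\sN$ by Lemma \ref{l.negl}, and $\loc{\MV}\subset D_\sN$ by Proposition \ref{p.mv}. Conversely, let $K\in D_\sN$. Choose $K\to E$ with $E$ $\MV$-local and with cone in $\loc{\MV}$. Then $E\in D_\sN$, so (3) gives $H^i(E(M))=\Gamma^i(M,E)=0$ for all $i$ and $M$. Thus $K\in\loc{\MV}$.\qed

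\section{The derived Suslin complex}\label{s.sc}

\subsection{$\bcube$-invariance}
Let $F\in\MPST$. We write a section $u$ of $F(-\otimes\bcube^{\otimes n})$ as a function $u(t_1,\dots,t_n)$, and pull-backs as substitutions. We may substitute $0$ or $1$ for a variable. We may also substitute a product of two new variables: multiplication is a morphism $\bcube\otimes\bcube\to\bcube$, since $h_\bcube(st)\le h_\bcube(s)+h_\bcube(t)$.

Let $C_nF\subset F(-\otimes\bcube^{\otimes n})$ consist of the sections vanishing on all faces $t_i=0$. The operators $u\mapsto u|_{t_i=0}$ are commuting idempotents. So $C_nF$ is a direct summand, complementary to the subpresheaf generated by the degenerate sections. Put $\partial_iu=u|_{t_i=1}$. With the differential $\sum_i(-1)^i\partial_i$, the $C_nF$ form the usual cubical complex modulo degeneracies. For a complex $K$, let $C_*K$ be the direct sum total complex of the $C_nK$. It contains $C_0K=K$.

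\begin{prop}\label{p.cube}
Let $K$ be a complex in $\MPST$.
\begin{enumerate}
\item $C_*K$ is $\bcube$-local.
\item $K\to C_*K$ is invertible in $\MDM^\eff$.
\item If $K$ is $\MV$-local, so is $C_*K$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $G^\bcube=G(-\otimes\bcube)$. Taking the new variable as the first one, we have $(C_nK)^\bcube=C_nK\oplus C_{n+1}K$. For $n\ge1$, define $\eta:C_nK\to C_{n+1}K$ by
\[(\eta u)(t_1,\dots,t_{n+1})=u(t_1t_2,t_3,\dots,t_{n+1}).\]
It commutes with the differential of $K$, and
\begin{equation}\label{eq.eta}
\partial_1\eta=\partial_2\eta=\id,\qquad\partial_{i+1}\eta=\eta\partial_i\quad(2\le i\le n).
\end{equation}

(1) The cokernel of $C_*K\to(C_*K)^\bcube$ is the total complex of $(C_{n+1}K)_{n\ge0}$. Up to sign, its cubical differential is $d'=\sum_{i\ge2}(-1)^i\partial_i$. By \eqref{eq.eta}, $d'\eta+\eta d'=\id$. So the cokernel is contractible.

(2) The quotient $C_*K/K$ has an exhaustive increasing filtration with graded pieces $(C_nK)[n]$, $n\ge1$. By Theorem \ref{a.neeman}, it suffices to show that every morphism $f:C_nK\to E$ in $D(\MPST)$ is zero when $n\ge1$ and $E$ is local.

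The exact functor $(-)^\bcube$ acts on $D(\MPST)$, and evaluation at $0$ and $1$ gives natural maps $e_0,e_1:G^\bcube\to G$. They agree for $G=E$, as both are inverse to $E\iso E^\bcube$. Regard $\eta$ as a map $C_nK\to(C_nK)^\bcube$. Then $e_1\eta=\id$ and $e_0\eta=0$, so
\[f=fe_1\eta=e_1f^\bcube\eta=e_0f^\bcube\eta=fe_0\eta=0.\]

(3) The complex $K(-\otimes\bcube^{\otimes n})$ is $\MV$-local, because $\MV$-squares are stable under $-\otimes\bcube$. Moreover, $\MV$-local complexes are stable under direct summands, shifts, extensions and increasing unions.
\end{proof}

\subsection{The derived Suslin complex}
Let $K\in D(\MNST)$ be represented by a K-injective complex of sheaves $J$. Then $J$ is $\MV$-local, since each $a\Z_\tr(T)$ is acyclic.

\begin{defn}\label{d.rc}
The \emph{derived Suslin complex} of $K$ is the object $RC_*^\bcube(K)=C_*J$ of $D(\MNST)$. For $\sY\in\MCor$, put $RC_*^\bcube(\sY)=RC_*^\bcube(a\Z_\tr(\sY))$.
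\end{defn}

Its terms are the derived internal Homs of \cite[Def. 5.2.3]{kmsy3}. Indeed, the tensor product on $D(\MNST)$ is induced from $D(\MPST)$ through Theorem \ref{t.bg} (2). On $D(\MPST)$, the right adjoint of $-\otimes\Z_\tr(N)$ is $G\mapsto G(-\otimes N)$. It preserves $\MV$-local complexes, so $J(-\otimes N)$ represents $\uHom_{D(\MNST)}(\Z_\tr(N),K)$. Hence
\[C_nJ=\uHom_{D(\MNST)}(\Z_\tr(\bcube^n_\nu),K),\]
where $\Z_\tr(\bcube^n_\nu)$ is the non-degenerate summand of $\Z_\tr(\bcube^{\otimes n})$. Intrinsically, $RC_*^\bcube(K)$ is the homotopy colimit of the objects $\uHom(\sigma^{\le n}\Z_\tr(\bcube_\nu^\bullet),K)$, where $\sigma^{\le n}$ is the stupid truncation.

\begin{thm}\label{t.main}
For $\sX\in\MCor$, a complex $K$ in $\MPST$ and $i\in\Z$, there is a natural isomorphism
\[\Hom_{\MDM^\eff}(M(\sX),K[i])\simeq
\colim_{\sX'\in\ulSigma^\fin\downarrow\sX}\bH^i_\Nis(\ol{\sX}',RC_*^\bcube(aK)_{\sX'}).\]
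The right side may be computed with any complex representing $RC_*^\bcube(aK)$ in $D(\MNST)$. For the complex of Definition \ref{d.rc}, all the transition maps are isomorphisms.
\end{thm}

\begin{proof}
Let $aK\to J$ be a K-injective resolution. The maps $K\to J\to C_*J$ are invertible in $\MDM^\eff$, by Theorem \ref{t.bg} (2) and Proposition \ref{p.cube} (2). The complex $C_*J$ is local by Proposition \ref{p.cube} (1) and (3). So \eqref{eq.hom} and Theorem \ref{t.bg} (3) give
\[\Hom_{\MDM^\eff}(M(\sX),K[i])\simeq H^i((C_*J)(\sX))\simeq\Gamma^i(\sX,C_*J).\]
The last two assertions are contained in Theorem \ref{t.bg} (2) and (3).
\end{proof}

Taking $K=\Z_\tr(\sY)$ proves Theorem \ref{T2}, because $\MDM_\gm^\eff\to\MDM^\eff$ is fully faithful.

\begin{rk}\label{r.tot}
In \cite{kmsy3}, the derived Suslin complex is written $\uHom(\Z_\tr(\bcube_\nu^\bullet),K)$. Definition \ref{d.rc} derives this term by term, in accordance with the description in the introduction of that paper. One cannot instead regard $\Z_\tr(\bcube_\nu^\bullet)$ as a single object of the derived category, as the wording of \cite[\S B.6]{kmsy3} suggests, because that object is zero.

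Indeed, $\Z_\tr(\bcube^n_\nu)(N)$ is isomorphic to the free group on the elementary modulus correspondences $N\to\bcube^{\otimes n}$ lying in no face $t_i=1$. The differential is $d=\sum(-1)^{i-1}\delta_i$, where $\delta_i$ inserts $0$ in position $i$. Put $s(\delta_1\alpha)=\alpha$, and $s=0$ on the other basis elements. Then $s\delta_1=\id$ and $s\delta_{i+1}=\delta_is$, so $sd+ds=\id$.
\end{rk}

\begin{rk}
The variant of Theorem \ref{t.main} for non-proper pairs \cite[Th. 5.2.4]{kmsy3} is easier. There one uses presheaves on $\ulMCor$, and the squares $S$ of Definition \ref{d.mv} (a) over arbitrary pairs $(X,D)$. Proposition \ref{p.exc} then holds by definition. The rest of the proof needs only one change, in the middle exactness of Proposition \ref{p.mv}. One must show that the closure of $\delta$ lies in $\ol N\times U$. This follows from the same argument with the locus $x\ne x'$, applied to the closures of $\gamma$, $\gamma'$ and $\delta$, which are proper over $\ol N$.
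\end{rk}

\section{Comparisons}\label{s.comp}

\subsection{Relationship with Voevodsky's categories}
Let $\PST$ and $\NST$ be the categories of presheaves and of Nisnevich sheaves with transfers. Recall that $\DM^\eff$ is the quotient of $D(\NST)$ by the $\A^1$-invariance relations. It is also the quotient of $D(\PST)$ by these and the Nisnevich Mayer--Vietoris relations \cite[\S 4.2.1]{be-vo}.

Define $\omega^*:\PST\to\MPST$ by $(\omega^*F)(N)=F(N^\o)$. By \eqref{eq.tau}, this formula remains true for non-proper $N$. The functor $\omega^*$ is exact and has an exact left adjoint $\omega_!$ \cite[\S 2.2]{kmsy1}. The latter induces the symmetric monoidal functor $\omega_\eff$, with $\omega_\eff M(\sX)=M^V(\sX^\o)$.

\begin{lemma}\label{l.omega}
If $F\in\PST$ and $F_\Nis=0$, then $a\omega^*F=0$.
\end{lemma}

\begin{proof}
Put $G=a\omega^*F$. It suffices to show that the unit $\varphi:\omega^*F\to G$ is zero. For $X\in\Sm$, call $s\in F(X)$ \emph{null} if $\varphi(f^*s)=0$ in $G(N)$ for every modulus pair $N$ and every morphism $f:N^\o\to X$. Pull-backs of null sections are null.

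Let $(W,U,V,X)$ be a Nisnevich square, and suppose that $s$ is null on $U$ and on $V$. We claim that $s$ is null. Assume first that the square is pulled back along $X\to P$, with $P$ proper. Given $N$ and $f$, the composite $N^\o\to P$ extends to the ambient space of a modification $N'$. This gives a Nisnevich cover of $\ol N'$ on which $\varphi(f^*s)$ vanishes. As $G_{N'}$ is a sheaf by Proposition \ref{p.exc}, we get $\varphi(f^*s)=0$.

By Lemma \ref{l.ext} (1), being null is therefore a Zariski-local property. In the general case we may thus assume $X$ affine, and use Lemma \ref{l.ext} (2). Then $s$ is null on $V'$ and on $\tilde V-Z$, hence on $\tilde V$, hence on $X$. This proves the claim.

By Theorem \ref{a.nis} (2), being null is a Nisnevich-local property. Every section of $F$ is locally zero, so every section is null.
\end{proof}

\begin{thm}\label{t.omega}
For every complex $K$ in $\PST$, the natural map $\omega^*K\to\omega^\eff K$ is an isomorphism in $\MDM^\eff$.
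\end{thm}

\begin{proof}
Let $K_\Nis\to J$ be a K-injective resolution in $\NST$. Let $E=C_*J$, formed with $\A^1$ in place of $\bcube$. The proof of Proposition \ref{p.cube} applies unchanged to $\PST$. It shows that $E$ is $\A^1$-local and Nisnevich-local, and that $K\to E$ is invertible in $\DM^\eff$.

The complex $\omega^*E$ is local, since the interior of an $\MV$-square is a Nisnevich square. Morphisms into $E$ and $\omega^*E$ can thus be computed in the derived categories of presheaves. By the adjunction $(\omega_!,\omega^*)$, the complex $\omega^*E$ represents $\omega^\eff K$. Now consider
\[\omega^*K\to\omega^*J\to C_*(\omega^*J)=\omega^*E.\]
The first map is invertible in $\MDM^\eff$ by Lemma \ref{l.omega} and Theorem \ref{t.bg} (2). The second is invertible by Proposition \ref{p.cube} (2).
\end{proof}

\subsection{Empty modulus}\label{s.empty}

\begin{proof}[Proof of Theorem \ref{T3}]
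If $X$ is smooth and proper, every finite correspondence $N^\o\to X$ lies in $\MCor(N,(X,\emptyset))$. Thus $\omega^*\Z_\tr(X)=\Z_\tr(X,\emptyset)$. Theorem \ref{t.omega} now says that the unit $M(X,\emptyset)\to\omega^\eff M^V(X)$ is invertible, which is a).

As the right adjoint of a symmetric monoidal functor, $\omega^\eff$ is lax symmetric monoidal, compatibly with the unit. By a), the map $\omega^\eff K\otimes\omega^\eff K'\to\omega^\eff(K\otimes K')$ is invertible for motives of smooth proper varieties. Since $\omega^\eff$ commutes with direct sums by Theorem \ref{t.omega}, it is invertible on the localising subcategory which they generate. The rest of b) holds because, for $k$ perfect, these motives generate $\DM_\gm^\eff[1/p]$ as a thick subcategory \cite{bondarko}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Over any field, Theorem \ref{T3} a) and adjunction give
\[\Hom_{\MDM_\gm^\eff}(M(\sY)[j],M(X,\emptyset))\simeq\Hom_{\DM^\eff}(M^V(\sY^\o)[j],M^V(X)).\]
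For $k$ perfect, $\DM_\gm^\eff$ is a full subcategory of $\DM^\eff$ \cite{voetri,be-vo}, and Theorem \ref{T1} computes the right side.
\end{proof}

\appendix
\section{Classical toolbox}

\subsection{Schemes}

\begin{thm}[{\cite[\S 3.1]{mv}, \cite{cd}, \cite[\S 3]{chsw}}]\label{a.nis}
Let $X\in\Sch$.
\begin{enumerate}
\item The functor $H^p_\Nis(X,-)$ commutes with filtered colimits, and is zero for $p>\dim X$.
\item The covers $\{U,V\}$ attached to Nisnevich squares, with the empty cover of $\emptyset$, generate the Nisnevich topology. A presheaf $F$ on $X_\Nis$ with $F(\emptyset)=0$ is a sheaf if and only if it takes Nisnevich squares to cartesian squares.
\item Let $K$ be a possibly unbounded complex of presheaves on $X_\Nis$ with $K(\emptyset)=0$. If $K$ takes Nisnevich squares to homotopy cartesian squares, then $H^i(K(X))\iso\bH^i_\Nis(X,K)$ for all $i$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[I, Cor. 5.7.10]{rg}}]\label{a.rg}
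Let $Y\to X$ be a morphism in $\Sch$ which is quasi-finite over an open subset $U\subset X$. There is a blow-up $X'\to X$, with centre disjoint from $U$, such that the strict transform of $Y$ is quasi-finite over $X'$.
\end{thm}

\subsection{Categories}

\begin{thm}[{\cite[Ch. III]{gabriel}}]\label{a.gab}
Let $\sA$ be a Grothendieck category and $\sN$ a Serre subcategory stable under direct sums. Call $F\in\sA$ \emph{$\sN$-closed} if $\Hom(G,F)=\operatorname{Ext}^1(G,F)=0$ for all $G\in\sN$. The $\sN$-closed objects form a Grothendieck category $\sB$. Its inclusion in $\sA$ has an exact left adjoint $a$ with kernel $\sN$, and each $F\to aF$ has kernel and cokernel in $\sN$. Moreover, $D(\sB)$ is the Verdier quotient of $D(\sA)$ by the complexes with cohomology in $\sN$.
\end{thm}

The last assertion follows from the others, since K-injective resolutions in $\sB$ provide a fully faithful right adjoint to $a:D(\sA)\to D(\sB)$.

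\begin{thm}[{\cite[\S 1 and Th. 2.1]{neeman}}]\label{a.neeman}
Let $\sT$ be the derived category of additive presheaves on an essentially small additive category $\sA$. Let $\sS$ be a set of objects of $K^b(\sA)\subset\sT$, and let $\sS^\perp$ be the right orthogonal of $\loc{\sS}$.
\begin{enumerate}
\item Every $K\in\sT$ has a morphism to an object of $\sS^\perp$ with cone in $\loc{\sS}$. The left orthogonal of $\sS^\perp$ is $\loc{\sS}$. For $E\in\sS^\perp$, one has $\Hom_\sT(-,E)=\Hom_{\sT/\loc{\sS}}(-,E)$.
\item The pseudo-abelian envelope of the quotient of $K^b(\sA)$ by the thick subcategory generated by $\sS$ embeds fully faithfully in $\sT/\loc{\sS}$.
\end{enumerate}
\end{thm}

\end{document}
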